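\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\baro}{{\overline{\Omega}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sobolev spaces on sets that are $C^0$ off a countable set]{A short proof of the density of test functions on open sets that are $C^0$ except at countably many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandler-Wilde, Hewett and Moiola proved that $\tH^s(\Omega)=H^s_\baro$ for $|s|\le\min\{1,n/2\}$ if the open set $\Omega\subset\R^n$ is $C^0$ outside a closed countable set whose limit points are locally finite. We give a short proof that rests on one elementary inequality and treats all dimensions and orders together. It applies to every closed countable exceptional set and to all $|s|\le n/2$. A separate refinement decides when the equality holds for the remaining real $s$.
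\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns two ways of attaching a ``zero trace'' Sobolev space to an open set $\Omega\subset\R^n$. One can take the closure $\tH^s(\Omega)$ in $H^s(\R^n)$ of the test functions on $\Omega$, or the space $H^s_\baro$ of all elements of $H^s(\R^n)$ supported in $\baro$. The first is contained in the second, and the question is when
\begin{equation}\label{eq:main}
\tH^s(\Omega)=H^s_\baro .
\end{equation}
One reason for asking comes from acoustic scattering: with $s=\pm1/2$, \eqref{eq:main} is among the conditions under which the classical problems for a planar screen $\Omega$ are well posed \cite[\S4]{CWHM}, \cite{CWH}.

For $C^0$ open sets, \eqref{eq:main} holds for every $s$ \cite[Theorem~3.29]{McLean}. The principal positive result on this question in the paper of Chandler-Wilde, Hewett and Moiola, and the one we reprove, is \cite[Theorem~3.24]{CWHM}. It states that \eqref{eq:main} holds for $|s|\le1$ if $n\ge2$, and for $|s|\le1/2$ if $n=1$, provided that $\Omega$ is $C^0$ except on a closed countable set $P\subset\partial\Omega$ with finitely many limit points in each bounded set.

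The proof in \cite{CWHM} removes $P$ by means of cut-off functions, which have to be uniformly bounded multipliers on $H^s(\R^n)$. For $n=2$ these are mollified logarithms and for $n\ge3$ they are dilations. Each case needs its own Hardy inequality to give the bound for $s=1$. Other orders are reached by duality and interpolation, and $n=1$ by trace and extension theorems. The cut-offs are then applied twice, first at the limit points of $P$ and then at the points that remain.

Our proof needs no Hardy inequality, interpolation or trace theorem, and does not distinguish between dimensions or between kinds of exceptional point. We observe that if \eqref{eq:main} failed, then the Dirac delta would be the product of an element of $H^s(\R^n)$ and an element of $H^{-s}(\R^n)$. For $|s|\le n/2$ the Cauchy--Schwarz inequality shows that this is impossible.

Later work on \eqref{eq:main} has addressed other geometries with more powerful tools. Caetano, Hewett and Moiola \cite{CHM} use wavelet decompositions to prove it for all $s$ when $\Omega$ is thick in the sense of Triebel and $\partial\Omega$ has measure zero. The spectral synthesis theorem of Hedberg and Netrusov \cite[Chapters~9 and~10]{AdHe} describes $\tH^s(\Omega)$, for $s>0$, by the quasi-everywhere vanishing of derivatives. Hinz, Chandler-Wilde and Hewett \cite{HCWH} combine that theorem with fine continuity, and admit exceptional sets of zero capacity. We do not claim that our statements are out of reach of that theory; our point is that they can be proved without it.

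Several of the ideas we use are classical. Showing that a distribution with countable support vanishes by examining an isolated point is the scheme of the Ditkin--Shilov theorem on spectral synthesis in group algebras (see \cite[Chapter~7]{RudinFA}). Detecting a point mass by averaging a Fourier transform goes back to Wiener. The splitting of frequencies in \eqref{eq:key} is the usual one in Sobolev product estimates. At $C^0$ boundary points we use the same translation argument as \cite{McLean,CWHM}, and annihilators are applied to \eqref{eq:main} in \cite[Lemma~3.26]{CWHM} and \cite{CHM}.

\subsection{Notation and basic definitions}

We write $B_R$ for the open ball of radius $R$ centred at $0$, $\scrD(\Omega)$ for the smooth functions on $\R^n$ with compact support in $\Omega$, and $\jb{\xi}:=(1+|\xi|^2)^{1/2}$. Countable sets may be finite or empty. With $\hat u$ the unitary Fourier transform of $u$, the norm of $H^s(\R^n)$ and its pairing with $H^{-s}(\R^n)$ are
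\[
\|u\|_s:=\big\|\jb{\cdot}^s\hat u\big\|_{L^2(\R^n)},\qquad
\langle u,v\rangle:=\int\hat u(\xi)\overline{\hat v(\xi)}\,\rd\xi .
\]
All integrals are over $\R^n$. The spaces in \eqref{eq:main} are
\[
\tH^s(\Omega):=\overline{\scrD(\Omega)}^{H^s(\R^n)},\qquad
H^s_\baro:=\{u\in H^s(\R^n):\supp u\subset\baro\}.
\]

Given $P\subset\partial\Omega$, we call $\Omega$ \emph{$C^0$ except at $P$} if every $x\in\partial\Omega\setminus P$ has an open neighbourhood $U$ such that, in suitable Cartesian coordinates $y=(y',y_n)$,
\begin{equation}\label{eq:graph}
\Omega\cap U=\{y\in U:y_n<a(y')\}
\end{equation}
with $a$ continuous (a constant if $n=1$). If $P$ can be taken empty, $\Omega$ is $C^0$.

\subsection{Overview of main results}

\paragraph{\emph{Preliminary results.}} In \S\ref{sec:prelim} we list the textbook facts we use, and show how an isolated point in the support of a product gives a factorisation of the delta function. No result of \cite{CWHM} is assumed.

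\paragraph{\emph{The range $|s|\le n/2$.}} In \S\ref{subsec:low} we prove \eqref{eq:main} for $|s|\le n/2$ when $\Omega$ is $C^0$ except at an arbitrary closed countable set (Theorem~\ref{thm:main}). This contains \cite[Theorem~3.24]{CWHM}, whose new proof is complete at the end of that subsection.

\paragraph{\emph{The remaining orders.}} In the supplementary \S\ref{subsec:high} we show, for the same sets, that \eqref{eq:main} always holds for $s<-n/2$, and that for $s>n/2$ it holds precisely when $\Omega=\inter(\baro)$ (Theorem~\ref{thm:all}).

\section{Preliminary results}\label{sec:prelim}

\subsection{Standard facts}

The first three facts hold for all $s\in\R$; see, e.g., \cite[Chapter~3]{McLean}.

\begin{enumerate}[(F1)]
\item $\scrD(\R^n)$ is dense in $H^s(\R^n)$, and the bounded linear functionals on $H^s(\R^n)$ are the maps $\langle\cdot,v\rangle$ with $v\in H^{-s}(\R^n)$.
\item For $u\in H^s(\R^n)$, the map $\phi\mapsto\phi u$ is continuous from $\scrD(\R^n)$ to $H^s(\R^n)$. If $\chi\in\scrD(\R^n)$ equals $1$ near $0$, then $\chi(\cdot/R)u\to u$ in $H^s(\R^n)$ as $R\to\infty$.
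\item Translates and mollifications of $u\in H^s(\R^n)$ converge to $u$ in $H^s(\R^n)$ as the shift or the mollification radius tends to $0$. In particular, if $\supp u$ is a compact subset of $\Omega$, then $u\in\tH^s(\Omega)$.
\item A distribution supported at one point is a finite linear combination of the delta function at that point and its derivatives \cite[Theorem~2.3.4]{Hormander}.
\item A non-empty closed countable subset of $\R^n$ has an isolated point \cite[Theorem~2.43]{RudinPMA}.
\end{enumerate}

\subsection{Products}

For $u\in H^s(\R^n)$ and $v\in H^{-s}(\R^n)$ we define the product $u\bar v$ by
\[
(u\bar v)(\phi):=\langle\phi u,v\rangle,\qquad\phi\in\scrD(\R^n).
\]
By (F2) this is a distribution. We say that the pair $(u,v)$ \emph{factorises $\delta$} if
\begin{equation}\label{eq:fact}
\int\hat u(\eta)\overline{\hat v(\eta+\zeta)}\,\rd\eta=1\qquad\text{for all }\zeta\in\R^n,
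\end{equation}
which is the equation $u\bar v=\delta$ in Fourier variables. Conjugating and shifting $\eta$ shows that $(u,v)$ factorises $\delta$ if and only if $(v,u)$ does.

\begin{lem}\label{lem:isolated}
Let $s\in\R$, $u\in H^s(\R^n)$ and $v\in H^{-s}(\R^n)$. If $0$ is an isolated point of $\supp(u\bar v)$, then $(\psi u,v)$ factorises $\delta$ for some $\psi\in\scrD(\R^n)$.
\end{lem}

\begin{proof}
By (F4), for some $r>0$,
\[
\langle\phi u,v\rangle=\sum_{|\alpha|\le m}c_\alpha\,\partial^\alpha\phi(0),\qquad\phi\in\scrD(B_r),
\]
where $c_\beta\ne0$ for some $\beta$ with $|\beta|=m$. Choose $\psi\in\scrD(B_r)$ equal to $x^\beta/(\beta!\,c_\beta)$ near $0$. Leibniz' rule gives $\langle\phi\psi u,v\rangle=\phi(0)$ for all $\phi\in C^\infty(\R^n)$. Now take $\phi(x)=\mathrm{e}^{\mathrm{i}\zeta\cdot x}$.
\end{proof}

\section{Equality of the ``zero trace'' spaces}\label{sec:equality}

\subsection{The range $|s|\le n/2$}\label{subsec:low}

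We first prove a criterion for membership of $\tH^s(\Omega)$ that involves no geometry, and then apply it to sets that are $C^0$ except at countably many points. The only estimate needed is contained in the next lemma, which is proved at the end of this subsection.

\begin{lem}\label{lem:nodelta}
If $|s|\le n/2$, then no pair in $H^s(\R^n)\times H^{-s}(\R^n)$ factorises $\delta$.
\end{lem}

\begin{thm}\label{thm:local}
Let $|s|\le n/2$, let $\Omega\subset\R^n$ be open, let $P\subset\R^n$ be closed and countable, and let $u\in H^s(\R^n)$. Suppose that every $x\notin P$ lies in an open ball $B$ such that $\phi u\in\tH^s(\Omega)$ for all $\phi\in\scrD(B)$. Then $u\in\tH^s(\Omega)$.
\end{thm}

\begin{proof}
Suppose that $u\notin\tH^s(\Omega)$. By (F1) there is $v\in H^{-s}(\R^n)$ that annihilates the closed subspace $\tH^s(\Omega)$ and has $\langle u,v\rangle\ne0$. By hypothesis, $u\bar v$ vanishes near each $x\notin P$, so $\supp(u\bar v)\subset P$. Also $u\bar v\ne0$, since $(u\bar v)(\chi(\cdot/R))\to\langle u,v\rangle$ by (F2). By (F5), $\supp(u\bar v)$ therefore has an isolated point, which we may take as the origin. Lemma~\ref{lem:isolated} now gives a pair $(\psi u,v)$ that factorises $\delta$, contradicting Lemma~\ref{lem:nodelta}.
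\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be open, and $C^0$ except at a closed countable set $P\subset\partial\Omega$. Then $\tH^s(\Omega)=H^s_\baro$ for all $|s|\le n/2$.
\end{thm}

\begin{proof}
Since $H^s_\baro$ is closed and contains $\scrD(\Omega)$, it contains $\tH^s(\Omega)$. For the reverse inclusion, note that each $x\notin P$ is the centre of an open ball $B$ for which there is $e\in\R^n$ with
\[
(\baro\cap B)+te\subset\Omega,\qquad 0<t<1.
\]
Indeed, if $x\notin\partial\Omega$, take $B$ disjoint from $\partial\Omega$ and $e=0$. If $x\in\partial\Omega$, then, in the notation of \eqref{eq:graph}, $y_n\le a(y')$ on $\baro\cap U$, so we can take $B=x+B_r$ and $e=(0,\ldots,0,-r)$, where $x+B_{2r}\subset U$.

Let $u\in H^s_\baro$ and $\phi\in\scrD(B)$. The translates $(\phi u)(\cdot-te)$, $0<t<1$, have compact support in $\Omega$. By (F3) they lie in $\tH^s(\Omega)$, and so does their limit $\phi u$ as $t\to0$. Theorem~\ref{thm:local} gives $u\in\tH^s(\Omega)$.
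\end{proof}

\begin{rem}
Theorems~\ref{thm:local} and~\ref{thm:main} imply Theorems~3.23 and~3.24 of \cite{CWHM}, respectively. The latter singles out the case where $\Omega$ is a union of disjoint $C^0$ open sets whose closures meet one another only in $P$. Here the family is understood to be finite, or at least locally finite outside $P$.\footnote{Some such proviso is necessary. There are open balls with disjoint closures whose union $\Omega$ is a dense subset of $B_1$ of smaller measure than $B_1$, and then \eqref{eq:main} fails for $s=0$.} Near each point of $\partial\Omega\setminus P$ such a union coincides with one of its members, so Theorem~\ref{thm:main} applies. Examples are the interiors of the prefractal approximations to the Sierpinski triangle.
\end{rem}

\begin{proof}[Proof of Lemma \ref{lem:nodelta}]
By symmetry we may assume that $0\le s\le n/2$. For $R>0$ let $\omega(\zeta):=\jb{\zeta}^{-s}$ if $|\zeta|<R$, and $\omega(\zeta):=0$ otherwise. Since $2s\le n$,
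\[
I_R:=\int\omega(\zeta)^2\,\rd\zeta\to\infty\qquad\text{as }R\to\infty.
\]
For $u\in H^s(\R^n)$ and $v\in H^{-s}(\R^n)$, average the left-hand side of \eqref{eq:fact} with the weight $\omega^2$:
\[
M_R(u,v):=\frac1{I_R}\iint\omega(\zeta)^2\,\hat u(\eta)\overline{\hat v(\eta+\zeta)}\,\rd\eta\,\rd\zeta .
\]
If $(u,v)$ factorises $\delta$ then $M_R(u,v)=1$ for every $R$. So it suffices to show that $M_R(u,v)\to0$ for every pair $(u,v)$.

For all $\eta,\zeta\in\R^n$,
\begin{equation}\label{eq:key}
\omega(\zeta)^2\,\frac{\jb{\eta+\zeta}^s}{\jb{\eta}^s}\le2^s\big(\omega(\zeta)^2+\omega(\zeta)\omega(\eta)\big).
\end{equation}
This follows from $\jb{\eta+\zeta}\le2\jb{\eta}$ if $|\zeta|\le|\eta|$, and from $\jb{\eta+\zeta}\le2\jb{\zeta}$ if $|\eta|<|\zeta|<R$; if $|\zeta|\ge R$ both sides vanish. Put $f:=\jb{\cdot}^s|\hat u|$ and $g:=\jb{\cdot}^{-s}|\hat v|$, multiply \eqref{eq:key} by $f(\eta)g(\eta+\zeta)$, and integrate. By the Cauchy--Schwarz inequality,
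\begin{align*}
2^{-s}I_R\,|M_R(u,v)|
&\le\int\omega(\zeta)^2\Big(\int f(\eta)g(\eta+\zeta)\,\rd\eta\Big)\rd\zeta\\
&\qquad+\int\omega(\eta)f(\eta)\Big(\int\omega(\zeta)g(\eta+\zeta)\,\rd\zeta\Big)\rd\eta\\
&\le2I_R\,\|u\|_s\|v\|_{-s}.
\end{align*}
Thus the sesquilinear forms $M_R$ are bounded uniformly in $R$. If $u,v\in\scrD(\R^n)$ then, since $\omega\le1$,
\[
|M_R(u,v)|\le I_R^{-1}\|\hat u\|_{L^1}\|\hat v\|_{L^1}\to0 .
\]
By density, $M_R(u,v)\to0$ for every pair.
\end{proof}

\subsection{What happens when $|s|>n/2$?}\label{subsec:high}

The restriction on $s$ entered the above proofs only through Lemma~\ref{lem:nodelta}. Outside that range we have the following substitute, obtained by subtracting a Taylor polynomial from the averaging weight.

\begin{lem}\label{lem:flat}
Let $s>n/2$, $u\in H^s(\R^n)$ and $v\in H^{-s}(\R^n)$. If $u$ vanishes on an open set whose closure contains $0$, then $(u,v)$ does not factorise $\delta$.
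\end{lem}

\begin{proof}
Write $s-n/2=k-1+\epsilon$, with $k\ge1$ an integer and $0<\epsilon\le1$. For $|\alpha|<k$ the function $\eta^\alpha\hat u(\eta)$ is integrable, by Cauchy--Schwarz. So $\partial^\alpha u$ is continuous, and by hypothesis it vanishes at $0$. That is,
\begin{equation}\label{eq:moments}
\int\eta^\alpha\hat u(\eta)\,\rd\eta=0,\qquad|\alpha|<k.
\end{equation}
Fix a non-negative $\chi\in\scrD(B_1)$ equal to $1$ near $0$. For $R\ge2$ put
\[
\mu(\xi):=\chi(\xi/R)\jb{\xi}^{-n},\qquad
h(\xi):=\jb{\xi}^{-n/2}\min\{1,R/\jb{\xi}\}^\epsilon .
\]
With $C$ denoting positive constants independent of $R$, we have
\[
C^{-1}\log R\le\int\mu\le C\log R,\qquad\int h^2\le C\log R,
\]
and $|\partial^\alpha\mu(\xi)|\le C\jb{\xi}^{-n-|\alpha|}$ for $|\alpha|\le k$, the last because $\jb{\xi}\le2R$ on $\supp\mu$. Define
\begin{gather*}
T(\xi,\eta):=\sum_{|\alpha|<k}\frac{(-\eta)^\alpha}{\alpha!}\,\partial^\alpha\mu(\xi),\qquad
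K(\xi,\eta):=\mu(\xi-\eta)-T(\xi,\eta),\\
N_R(u,v):=\frac1{\log R}\iint K(\xi,\eta)\,\hat u(\eta)\overline{\hat v(\xi)}\,\rd\eta\,\rd\xi .
\end{gather*}
Both terms of $K$ give absolutely convergent integrals, since $\mu$ has compact support. By \eqref{eq:moments}, $T$ contributes nothing. Hence \eqref{eq:fact} would imply that $N_R(u,v)=(\log R)^{-1}\int\mu\ge C^{-1}$. We show that, on the contrary, $N_R\to0$ at every pair in $H^s(\R^n)\times H^{-s}(\R^n)$.

With $\rho:=\jb{\xi}/\jb{\eta}$, the analogue of \eqref{eq:key} is
\begin{equation}\label{eq:key2}
\rho^s|K(\xi,\eta)|\le C\big(\mu(\xi-\eta)+h(\xi)h(\eta)\big).
\end{equation}
To prove this we use the identity $\jb{\xi}^{-n}\rho^{n/2}=\jb{\xi}^{-n/2}\jb{\eta}^{-n/2}$ and consider two cases.

If $\rho\ge2$, then $\jb{\xi-\theta\eta}\ge\jb{\xi}/2$ for $0\le\theta\le1$. So $K(\xi,\eta)=0$ unless $\jb{\eta}\le\jb{\xi}\le4R$. In that event Taylor's theorem and $s-k\le n/2$ give
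\[
\rho^s|K(\xi,\eta)|\le C\jb{\xi}^{-n}\rho^{s-k}\le C\jb{\xi}^{-n}\rho^{n/2}\le Ch(\xi)h(\eta).
\]

If $\rho<2$, then $\rho^s\mu(\xi-\eta)\le2^s\mu(\xi-\eta)$. Moreover, $T(\xi,\eta)=0$ unless $\jb{\xi}\le2R$. In that event $\rho\le2\min\{1,R/\jb{\eta}\}$, and so
\[
\rho^s|T(\xi,\eta)|\le C\jb{\xi}^{-n}\rho^{s-k+1}=C\jb{\xi}^{-n}\rho^{n/2}\rho^\epsilon\le Ch(\xi)h(\eta).
\]
This proves \eqref{eq:key2}.

By \eqref{eq:key2} and Cauchy--Schwarz, the norm of the form $N_R$ on $H^s(\R^n)\times H^{-s}(\R^n)$ is at most $C(\int\mu+\int h^2)/\log R\le C$. On pairs of test functions $N_R\to0$, because $|K(\xi,\eta)|\le C\jb{\eta}^{k-1}$. By density, $N_R\to0$ at every pair.
\end{proof}

\begin{thm}\label{thm:all}
Let $\Omega\subset\R^n$ be open, and $C^0$ except at a closed countable set $P\subset\partial\Omega$, and let $s\in\R$. Then $\tH^s(\Omega)=H^s_\baro$ if and only if $s\le n/2$ or $\Omega=\inter(\baro)$.
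\end{thm}

\begin{proof}
Suppose that the two spaces differ. The proofs of Theorems~\ref{thm:local} and~\ref{thm:main} are valid for all $s$ up to the appeal to Lemma~\ref{lem:nodelta}. With the origin placed at a suitable point of $P\subset\partial\Omega$, they give a pair $(\psi u,v)$ that factorises $\delta$. Here $\psi u\in H^s(\R^n)$ vanishes on $\R^n\setminus\baro$, while $v\in H^{-s}(\R^n)$ annihilates $\scrD(\Omega)$ and so vanishes on $\Omega$.

Lemma~\ref{lem:nodelta} excludes $|s|\le n/2$. Since $0\in\baro$, Lemma~\ref{lem:flat} applied to $(v,\psi u)$ excludes $s<-n/2$. So $s>n/2$, and Lemma~\ref{lem:flat} applied to $(\psi u,v)$ shows that $0$ is not in the closure of $\R^n\setminus\baro$. Thus $0\in\inter(\baro)\setminus\Omega$.

The converse is known (see \cite[Lemma~3.17(iii)]{CWHM}) and is immediate. Let $s>n/2$ and $x\in\inter(\baro)\setminus\Omega$. Evaluation at $x$ is continuous on $H^s(\R^n)$, so it vanishes on $\tH^s(\Omega)$. It does not vanish on $\scrD(\inter(\baro))\subset H^s_\baro$.
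\end{proof}

\begin{rem}
A punctured ball shows that the upper limit $s=n/2$ in Theorem~\ref{thm:main} cannot be raised. On the other hand, the open Sierpinski prefractals, and the double brick, cusp, spiral and ``rooms and passages'' domains of \cite[Figure~4]{CWHM}, all equal the interiors of their closures. For them, Theorem~\ref{thm:all} gives \eqref{eq:main} for every $s\in\R$.
\end{rem}

\end{document}
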